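# An elementary proof of the Selberg–Tesfahun bound on the radius of analyticity for the quartic KdV equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Selberg and Tesfahun proved that the radius of spatial analyticity of a solution of the quartic generalized KdV equation decays no faster than $t^{-2}$. We give a short proof by integration by parts. It uses no Bourgain spaces, no Strichartz or multilinear estimates, and no local theory for analytic data. In a separate section we add two classical linear estimates and improve the rate to $|t|^{-1}$.

## 1. Introduction

We consider real-valued solutions of

$$u_t+u_{xxx}+(u^4)_x=0,\qquad u(0)=u_0,\qquad t,x\in\mathbb R. \tag{1}$$

Write $\|\cdot\|$ for the norm of $L^2(\mathbb R)$, and take the Fourier transform to be unitary. The Gevrey space $G^{\sigma,s}$ has the norm

$$\|f\|_{G^{\sigma,s}}=\big\|e^{\sigma|\xi|}(1+\xi^2)^{s/2}\hat f\,\big\|.$$

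For $\sigma>0$ its elements lie in every Sobolev space and extend holomorphically to the strip $|\operatorname{Im}x|<\sigma$.

If $u_0$ lies in every $H^m$, then (1) has a unique global solution, which belongs to $C^1(\mathbb R;H^m)$ for every $m$ (Kato [9]). We call it the global smooth solution. Its existence is presupposed in the following theorem.

**Theorem 1** (Selberg–Tesfahun [13]). *Let $\sigma_0>0$, $s\in\mathbb R$ and $u_0\in G^{\sigma_0,s}$, and let $u$ be the global smooth solution of (1). Then*

$$u(t)\in G^{\sigma(t),s}\quad\text{for all }t\in\mathbb R,\qquad \sigma(t)=c\,(1+|t|)^{-2},$$

*where $c>0$ depends only on $\sigma_0$, $s$ and $\|u_0\|_{G^{\sigma_0,s}}$.*

### Previous work

Kato and Masuda [10] proved persistence of analyticity for KdV-type equations by energy estimates, without an algebraic rate. Bona, Grujić and Kalisch [3] obtained the first algebraic rate, using Bourgain spaces. Theorem 1 improved their exponent.

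The proof in [13] constructs local solutions by a contraction argument in Gevrey–Bourgain spaces, using a quadrilinear estimate of Grünrock [6]. It then derives an almost conservation law from a symbol estimate and a second quadrilinear estimate, due to Grünrock, Panthee and Silva [7], at the scaling-critical regularity. Finally, it iterates the local theory.

Better rates are known for other nonlinearities $u^ku_x$:

- $|t|^{-1/4}$ for $k=1$ (Huang–Wang [8]);
- $|t|^{-1/2}$ for $k=2$ (Figueira–Panthee [5]);
- $|t|^{-1/2-\varepsilon}$ in the defocusing case with even $k\ge4$ (Baldasso–Correia [1], improving Baldasso–Panthee [2]).

These works also use Bourgain spaces. For equation (1), which is the case $k=3$, the paper [1] records Theorem 1 as the known result and asks whether its own method would improve it. I know of no proof of Theorem 1 simpler than the original, and of no better rate stated for (1).

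### What is new

The main contribution is the proof of Theorem 1 in Sections 2–4. Given the smooth solution, it uses only calculus, elementary inequalities and Plancherel's theorem. It rests on three observations.

1. The Taylor polynomial $U$ of $z\mapsto u(t,x+\sigma z)$ solves (1) exactly in a finite-dimensional algebra. There is therefore no commutator to estimate, and every norm that occurs is finite from the outset.
2. The nonconstant part $V=U-u$ satisfies the pointwise bound $|V|\le2\sigma|U_x|$. This supplies the small factor.
3. Kato's weighted energy identity, with the weight $\arctan*\,|U|^2$, controls $\iint|U|^4|U_{xx}|^2$. This pays for the derivative lost in the energy estimate.

Section 5 is not needed for Theorem 1. It adds two linear estimates from [11] and proves a stronger result.

**Theorem 2.** *Theorem 1 holds with $\sigma(t)=c\,(1+|t|)^{-1}$.*

Several ideas are borrowed. The weighted identity is the one behind Kato's local smoothing effect [9]. Finite sums of derivative norms were used by Kato and Masuda [10]. Building a weight from the mass density is the idea of interaction Morawetz estimates [4, 12]; see [14] for generalized KdV. Fixing $\sigma$ in terms of the final time is as in [13].

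## 2. The Taylor polynomial of the solution

Throughout, $C$ and $c$ denote positive constants that depend only on $\sigma_0$, $s$ and $\|u_0\|_{G^{\sigma_0,s}}$. They never depend on time or on the parameters $n$ and $\sigma$ below.

We use the inequality $\|f\|_\infty^2\le\|f\|\,\|f_x\|$. It holds for $H^1$ functions with values in any Euclidean space, as one sees by integrating $\partial_x|f|^2$ from $-\infty$ and from $+\infty$.

The mass $\int u^2$ and the energy $\int(\frac12u_x^2-\frac15u^5)$ are conserved. Since $\int|u|^5\le\|u\|^{7/2}\|u_x\|^{3/2}$ and $3/2<2$, it follows that

$$\|u(t)\|_{H^1}\le C\qquad\text{for all }t. \tag{2}$$

### The algebra

Fix an integer $n\ge1$. Let $\mathcal A=\mathbb R[z]/(z^{n+1})$ be the commutative algebra of polynomials $p=\sum_{k=0}^np_kz^k$, in which powers above $z^n$ are discarded. Give it the inner product and norm

$$\langle p,q\rangle=\sum_{k=0}^n(k+1)^2p_kq_k,\qquad |p|=\langle p,p\rangle^{1/2}.$$

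Real numbers are identified with constant polynomials. By Cauchy–Schwarz, $\sum_k|p_k|\le\frac{\pi}{\sqrt6}|p|$. Since $i+j+1\le(i+1)+(j+1)$, Young's inequality $\ell^1*\ell^2\subset\ell^2$ gives

$$|pq|\le|p|\sum_k|q_k|+|q|\sum_k|p_k|\le3|p||q|. \tag{3}$$

We use (3) without comment to estimate products.

Fix $0<\sigma\le1$ and define the $\mathcal A$-valued functions

$$U(t,x)=\sum_{k=0}^n\frac{\sigma^k\,\partial_x^ku(t,x)}{k!}\,z^k,\qquad V=U-u.$$

The linear map $u\mapsto U$ commutes with $\partial_t$ and $\partial_x$, and it preserves products by the Leibniz rule. Hence

$$U_t+U_{xxx}+(U^4)_x=0,\qquad V_t+V_{xxx}+(U^4-u^4)_x=0. \tag{4}$$

For every $j\ge0$ we have the pointwise relations

$$|\partial_x^jU|^2=|\partial_x^ju|^2+|\partial_x^jV|^2, \tag{5}$$

$$|\partial_x^jV|\le2\sigma\,|\partial_x^{j+1}U|. \tag{6}$$

Relation (5) holds because $V$ has no constant term. For (6), note that $V_k=\frac\sigma k\,\partial_xU_{k-1}$ for $1\le k\le n$. Since $(k+1)/k\le2k$,

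$$(k+1)\,|\partial_x^jV_k|\le2\sigma\,k\,|\partial_x^{j+1}U_{k-1}|.$$

Squaring and summing over $k$ gives (6).

### Kato's identity

Let $W$ and $F$ be $\mathcal A$-valued functions with components in $C^1(\mathbb R;H^m)$ for all $m$. Suppose that $W_t+W_{xxx}+F_x=0$. Since $\partial_x^3|W|^2=2\langle W,W_{xxx}\rangle+3\partial_x|W_x|^2$, we have

$$(\partial_t+\partial_x^3)|W|^2=3\partial_x|W_x|^2-2\langle W,F_x\rangle. \tag{7}$$

Let $\phi(t,x)$ be a smooth real weight, bounded together with its derivatives on bounded time intervals. Multiplying (7) by $\phi$ and integrating by parts in $x$ gives

$$\frac d{dt}\int\phi|W|^2+3\int\phi_x|W_x|^2=\int(\phi_t+\phi_{xxx})|W|^2+2\int\langle(\phi W)_x,F\rangle. \tag{8}$$

## 3. The main estimate

**Proposition.** *If $\|V_x(t)\|\le1$ for $0\le t\le T$, then*

$$\|V_x(T)\|^2\le\|V_x(0)\|^2+C\sigma^{1/2}(1+T). \tag{9}$$

*Proof.* We work on $[0,T]$. The hypothesis, (2) and (5) give $\|U_x\|\le C$. Then (6) gives $\|V\|\le C\sigma$. Consequently

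$$\|U\|_{H^1}+\|U\|_\infty\le C,\qquad \|V\|_\infty^2\le\|V\|\,\|V_x\|\le C\sigma. \tag{10}$$

Put

$$D(t)=\Big(\int|U|^4|U_{xx}|^2\,dx\Big)^{1/2}.$$

**Step 1: smoothing.** We show that for every interval $I\subset[0,T]$,

$$\int_ID^2\,dt\le C(1+|I|). \tag{11}$$

Let $\psi(x)=\arctan x$ and $\phi=\psi*|U|^2$, with convolution in $x$. Convolving (7), for $W=U$ and $F=U^4$, with $\psi$ gives

$$\phi_t+\phi_{xxx}=3\,\psi'*|U_x|^2-8\,\psi*\langle U,U^3U_x\rangle.$$

The functions $\psi$ and $\psi'$ are bounded. By (10), the functions $|U|^2$, $|U_x|^2$ and $\langle U,U^3U_x\rangle$ have $L^1$ norm at most $C$. Therefore

$$|\phi|+|\phi_x|+|\phi_t+\phi_{xxx}|\le C. \tag{12}$$

Next, compare $|U(x)|^2$ with its average over $[x,x+1]$. The fundamental theorem of calculus, Cauchy–Schwarz and (10) give

$$|U(x)|^2\le\int_x^{x+1}|U|\big(|U|+2|U_x|\big)\le C\Big(\int_x^{x+1}|U|^2\Big)^{1/2}.$$

Since $\psi'>0$ everywhere and $\psi'\ge\frac12$ on $[-1,0]$, the last integral is at most $2\phi_x(x)$. Thus

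$$|U|^4\le C\phi_x. \tag{13}$$

Now apply (8) with $W=U_x$ and $F=4U^3U_x$. We use (13) on the left, and (12) and (10) on the right:

$$\frac d{dt}\int\phi|U_x|^2+cD^2\le C+C\int\big(|U_x|+|U_{xx}|\big)|U|^3|U_x|\le C+CD.$$

The right side is at most $\frac c2D^2$ plus a constant. Also $\big|\int\phi|U_x|^2\big|\le C$. Integrating over $I$ proves (11).

**Step 2: the energy estimate.** Apply (8) with the weight $1$, with $W=V_x$, and with

$$F=(U^4-u^4)_x=4U^3V_x+4(U^2+Uu+u^2)Vu_x.$$

By (5), $|u|\le|U|$ and $|V_{xx}|\le|U_{xx}|$. Hence

$$\frac d{dt}\|V_x\|^2=2\int\langle V_{xx},F\rangle\le C\int|U|^2|U_{xx}|\,\big(|U||V_x|+|V||u_x|\big). \tag{14}$$

Both terms in the parentheses are small in $L^2$. For the first, apply (6) to one factor $|V_x|$, and then use Cauchy–Schwarz and $\|V_x\|\le1$:

$$\int|U|^2|V_x|^2\le2\sigma\int|U|^2|U_{xx}||V_x|\le2\sigma D.$$

For the second, (10) and (2) give $\int|V|^2u_x^2\le C\sigma$. Cauchy–Schwarz in (14) now yields

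$$\frac d{dt}\|V_x\|^2\le C\sigma^{1/2}\big(D^{3/2}+D\big)\le C\sigma^{1/2}(1+D^2).$$

Integrating over $[0,T]$ and using (11) proves (9). ∎

## 4. Proof of Theorem 1

Equation (1) is invariant under $(t,x)\mapsto(-t,-x)$, so it suffices to treat a time $T\ge0$. Put $\rho=\sigma_0/2$ and

$$\sigma=a(1+T)^{-2},$$

where $0<a\le\min(1,\rho/2)$ is to be chosen.

Since $(\rho|\xi|)^k\le k!\,e^{\rho|\xi|}$, we have

$$\|\partial_x^{k+1}u_0\|\le k!\,\rho^{-k}\|u_0\|_{G^{\rho,1}}\le C\,k!\,\rho^{-k}.$$

Therefore

$$\|V_x(0)\|\le C\sum_{k\ge1}(k+1)(\sigma/\rho)^k\le Ca.$$

The last term of (9) equals $Ca^{1/2}$. We can thus fix $a$, independently of $n$ and $T$, so that each of the two terms on the right of (9) is at most $\frac13$.

The function $\|V_x(t)\|$ is continuous and starts below $1$. If it first reached $1$ at a time $T_1\le T$, the Proposition on $[0,T_1]$ would give $1\le\frac23$. Hence $\|V_x(T)\|\le1$ for every $n\ge1$. Reading off the coefficient of $z^n$, we find

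$$\frac{\sigma^n}{n!}\,\|\partial_x^{n+1}u(T)\|\le1\qquad(n\ge1).$$

Together with (2) and $\sigma\le1$, this gives $\frac{\sigma^k}{k!}\|\partial_x^ku(T)\|\le C$ for all $k\ge0$. Expanding the exponential and using Plancherel's theorem,

$$\|u(T)\|_{G^{\sigma/2,0}}\le\sum_{k\ge0}\frac{(\sigma/2)^k}{k!}\,\|\partial_x^ku(T)\|\le C\sum_{k\ge0}2^{-k}<\infty.$$

Finally, $(1+\xi^2)^{s/2}e^{-\sigma|\xi|/4}$ is bounded, so $u(T)\in G^{\sigma/4,s}$. This proves Theorem 1 with $c=a/4$. ∎

## 5. A supplement: the rate $|t|^{-1}$

We now prove Theorem 2. Let $S(t)=e^{-t\partial_x^3}$. We use the sharp smoothing estimate and the maximal function estimate of Kenig, Ponce and Vega [11, §2]:

$$\sup_x\int_{\mathbb R}|\partial_xS(t)f(x)|^2\,dt\le C\|f\|^2,\qquad \int_{\mathbb R}\sup_{|t|\le1}|S(t)f(x)|^2\,dx\le C\|f\|_{H^1}^2. \tag{15}$$

Summing over the coordinates in an orthonormal basis shows that both hold for $\mathcal A$-valued $f$, with the same constants.

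Assume the hypothesis of the Proposition. It suffices to prove (9) with $\sigma$ in place of $\sigma^{1/2}$, because Section 4 then applies with $\sigma=a(1+T)^{-1}$.

The product rule gives

$$\partial_x\big(|U|^2|U_x|^2\langle U,U_x\rangle\big)\ge|U|^2|U_x|^4-3|U|^3|U_x|^2|U_{xx}|,$$

where we have dropped the nonnegative term $2\langle U,U_x\rangle^2|U_x|^2$. Integrating and using Cauchy–Schwarz, we get $\big\||U||U_x|^2\big\|\le3D$. So the function

$$R=|U|^2|U_{xx}|+|U||U_x|^2$$

satisfies $\|R\|\le4D$. Apply (6) to both $|V_x|$ and $|V|$ in (14), and use $|u_x|\le|U_x|$. This gives

$$\frac d{dt}\|V_x\|^2\le C\sigma\int|U||U_{xx}|\,R\le C\sigma\Big(D^2+\int|U|^2|U_{xx}|^2\Big). \tag{16}$$

It remains to bound the last integral. Since $|(U^4)_{xx}|\le C|U|R$, the bounds (10) give $\|(U^4)_x\|_{H^1}\le C(1+D)$. Let $I\subset[0,T]$ be an interval of length at most $1$, with left endpoint $t_0$. Duhamel's formula for (4), Minkowski's inequality, (15) and (11) give

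$$\|U\|_{L^2_xL^\infty_I}+\|U_{xx}\|_{L^\infty_xL^2_I}\le C\|U(t_0)\|_{H^1}+C\int_I(1+D)\,dt\le C.$$

By Hölder's inequality, $\int_I\int|U|^2|U_{xx}|^2\,dx\,dt\le C$. Cover $[0,T]$ by at most $1+T$ such intervals, integrate (16), and use (11) once more. We obtain

$$\|V_x(T)\|^2\le\|V_x(0)\|^2+C\sigma(1+T),$$

as required. ∎

## References

[1] M. Baldasso and S. Correia, *Nonlinear smoothing implies improved lower bounds on the radius of spatial analyticity for nonlinear dispersive equations*, arXiv:2507.13083.

[2] M. Baldasso and M. Panthee, *Improved algebraic lower bound for the radius of spatial analyticity for the generalized KdV equation*, arXiv:2308.08541.

[3] J. L. Bona, Z. Grujić and H. Kalisch, *Algebraic lower bounds for the uniform radius of spatial analyticity for the generalized KdV equation*, Ann. Inst. H. Poincaré Anal. Non Linéaire 22 (2005), 783–797.

[4] J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, *Global existence and scattering for rough solutions of a nonlinear Schrödinger equation on $\mathbb R^3$*, Comm. Pure Appl. Math. 57 (2004), 987–1014.

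[5] R. O. Figueira and M. Panthee, *Improved lower bound for the radius of analyticity for the modified KdV equation*, arXiv:2406.08400; and *Evolution of the radius of analyticity for mKdV-type equations*, arXiv:2603.25427.

[6] A. Grünrock, *A bilinear Airy-estimate with application to gKdV-3*, Differential Integral Equations 18 (2005), 1333–1339.

[7] A. Grünrock, M. Panthee and J. Drumond Silva, *A remark on global well-posedness below $L^2$ for the gKdV-3 equation*, Differential Integral Equations 20 (2007), 1229–1236.

[8] J. Huang and M. Wang, *New lower bounds on the radius of spatial analyticity for the KdV equation*, arXiv:1804.01628.

[9] T. Kato, *On the Cauchy problem for the (generalized) Korteweg–de Vries equation*, in Studies in Applied Mathematics, Adv. Math. Suppl. Stud. 8, Academic Press, 1983, 93–128.

[10] T. Kato and K. Masuda, *Nonlinear evolution equations and analyticity. I*, Ann. Inst. H. Poincaré Anal. Non Linéaire 3 (1986), 455–467.

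[11] C. E. Kenig, G. Ponce and L. Vega, *Well-posedness of the initial value problem for the Korteweg–de Vries equation*, J. Amer. Math. Soc. 4 (1991), 323–347.

[12] F. Planchon and L. Vega, *Bilinear virial identities and applications*, Ann. Sci. Éc. Norm. Supér. (4) 42 (2009), 261–290.

[13] S. Selberg and A. Tesfahun, *On the radius of spatial analyticity for the quartic generalized KdV equation*, Ann. Henri Poincaré 18 (2017), 3553–3564; arXiv:1706.05943.

[14] T. Tao, *Two remarks on the generalised Korteweg–de Vries equation*, Discrete Contin. Dyn. Syst. 18 (2007), 1–14.
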